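\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,stmaryrd}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\gbg}{\mathfrak{G}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\Zt}{\widetilde{Z}}
\DeclareRobustCommand{\bi}{\genfrac{(}{)}{0pt}{}}

\title[Combinatorial multiple Eisenstein series]{A short construction of combinatorial multiple Eisenstein series}
\author{Claude}
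\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11F11}
\keywords{Multiple zeta values, double shuffle equations, Eisenstein series, multitangent functions, partitions}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bachmann and Burmester that a rational solution of the extended double shuffle equations, normalized in depth one, lifts to a symmetril and swap invariant bimould of $q$-series which extends the Eisenstein series and degenerates to multiple zeta values as $q\to1$. Symmetrility follows by taking residues in one stuffle product. Swap invariance is read off from a closed formula, which expresses the bimould as a sum of non-commutative words indexed by partitions.
\end{abstract}

\maketitle

\section{Introduction}

The multiple zeta values
\[
\zeta(k_1,\dots,k_r)=\sum_{m_1>\dots>m_r>0}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}\qquad(k_1\ge2,\ k_2,\dots,k_r\ge1)
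\]
and their stuffle regularizations $\zeta^\ast(k_1,\dots,k_r)$ solve a system of polynomial equations, the \emph{extended double shuffle equations} (\cite{IKZ}; see Definition \ref{def:eds}). This system also has solutions $\beta(k_1,\dots,k_r)$ in rational numbers (\cite{R}), and we consider those with
\begin{equation}\label{eq:depthone}
\beta(1)=0,\qquad \beta(k)=-\frac{B_k}{2\,k!}\quad(k\ge2),
\end{equation}
where $B_k$ is the $k$-th Bernoulli number. These values are the constant terms of the Eisenstein series
\begin{equation}\label{eq:eisenstein}
G(k)=\beta(k)+\frac1{(k-1)!}\sum_{m,n\ge1}n^{k-1}q^{mn}.
\end{equation}

Guided by the multiple Eisenstein series of Gangl, Kaneko and Zagier (\cite{GKZ}), Bachmann and Burmester (\cite{BB1}) extended \eqref{eq:eisenstein} to a family of $q$-series $G\bi{k_1,\dots,k_r}{d_1,\dots,d_r}$ with $k_i\ge1$ and $d_i\ge0$. For $d_1=\dots=d_r=0$ these are written $G(k_1,\dots,k_r)$ and called \emph{combinatorial multiple Eisenstein series}. The generating series of the family form a bimould $\gbg$ with two symmetries (Definition \ref{def:symmetries}). It is \emph{symmetril}, which is a stuffle product formula, and it is \emph{swap invariant}, which takes over the role of the shuffle product. In this note we give a new proof of their main theorem.

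\begin{theorem*}[Theorem \ref{thm:main}, Proposition \ref{prop:limits}]
For every rational solution $\beta$ of the extended double shuffle equations with \eqref{eq:depthone} there is a symmetril and swap invariant bimould $\gbg$ with values in $\Q\llbracket q\rrbracket$ such that $\gbg\bi X0=\sum_{k\ge1}G(k)X^{k-1}$ and, for all $k_1,\dots,k_r\ge1$,
\begin{equation}\label{eq:limits}
\begin{split}
\lim_{q\to0}G(k_1,\dots,k_r)&=\beta(k_1,\dots,k_r),\\
{\lim_{q\to1}}^\ast(1-q)^{k_1+\dots+k_r}G(k_1,\dots,k_r)&=\zeta^\ast(k_1,\dots,k_r).
\end{split}
\end{equation}
Here $\lim^\ast$ is the regularized limit \eqref{eq:reglimit}, which is the ordinary limit if $k_1\ge2$.
\end{theorem*}

The proof in \cite{BB1} has two difficult steps, and we replace both. The first is a formal version of the reduction of multitangent functions to monotangent functions. It is obtained in \cite[Lemma 6.20]{BB1} by expanding a five-term identity and cancelling terms through repeated use of the stuffle and antipode relations. We multiply the formal multitangent function by the monotangent function and add up the residues on the two sides of the stuffle product formula. The result is already the required identity (Proposition \ref{prop:lambda}).

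The second step is swap invariance, which in \cite[Theorem 6.26]{BB1} is checked on a family of auxiliary bimoulds by a change of summation indices. We work in an algebra of words in three letters $x,u,y$, where the swap becomes the anti-automorphism $\tau$ exchanging $x$ and $u$. There we find two elements $A$ and $C$, visibly fixed by $\tau$, such that $\gbg$ is a projection of
\begin{equation}\label{eq:W}
W=\sum_{j\ge0}\ \sum_{n_1,l_1,\dots,n_j,l_j\ge1}q^{\sum_{a\le b}n_al_b}\,\bigl(Ae^{n_1x}Ce^{l_1u}\bigr)\cdots\bigl(Ae^{n_jx}Ce^{l_ju}\bigr)A .
\end{equation}
Reading each word backwards shows that $\tau(W)=W$ (Proposition \ref{prop:swap}).

The bimould we obtain is the one of \cite{BB1}, except for signs which matter only if $\beta$ has non-zero values in odd weight. In that case the signs are necessary (Section \ref{sec:comparison}). Our proof uses no result of \cite{BB1}. Its only input is the Hopf algebra structure of quasi-shuffle algebras, together with the standard facts needed to define $\zeta^\ast$.

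Several ideas come from earlier work. The factorization \eqref{eq:trifactor} of multitangent functions and their reduction belong to the theory of \'Ecalle and Bouillot (\cite{Bo}), and the use of this factorization for an arbitrary $\beta$ is taken from \cite{BB1}. Our residue argument is a formal analogue of contour integration against a cotangent kernel, as in \cite{FS}. The link between the swap and the conjugation of partitions is due to Bachmann (\cite{B1}), and $\tau$ is Burmester's involution on balanced words (\cite{Bu}). Conjugating $e^x$ by the generating series of a solution is familiar from the Betti side of double shuffle theory (\cite{EF1}). What is new here, to our knowledge, is the derivation of the reduction from a single stuffle product, and the formula \eqref{eq:W}.

More recently, the construction was reviewed in \cite[Section 7.4]{B2}, and a holomorphic counterpart was given in \cite{BKM}. Kawamura and Maesaka (\cite{KM}) showed that the reduction relation is equivalent to the inertia-preserving condition of Enriquez and Furusho (\cite{EF2}). In \cite{BB2}, \'Ecalle's flexion operators are used to construct a group law on symmetril and swap invariant bimoulds with even depth one part. None of these results is needed below.

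\section{Moulds, bimoulds and quasi-shuffle products}

We use the mould language of \'Ecalle (\cite{E}) with the conventions of \cite{BB1}. Let $R$ be a commutative $\Q$-algebra. A \emph{bimould} with values in $R$ consists of one power series
\[
B\bi{X_1,\dots,X_r}{Y_1,\dots,Y_r}=\sum_{k_i\ge1,\ d_i\ge0}b\bi{k_1,\dots,k_r}{d_1,\dots,d_r}\prod_{i=1}^rX_i^{k_i-1}\frac{Y_i^{d_i}}{d_i!}
\]
over $R$ for each \emph{depth} $r\ge0$. The coefficient displayed has \emph{weight} $\sum_i(k_i+d_i)$. A \emph{mould} is a bimould which does not depend on the $Y_i$. Bimoulds form an associative algebra under
\[
(B\times B')\bi{X_1,\dots,X_r}{Y_1,\dots,Y_r}=\sum_{j=0}^rB\bi{X_1,\dots,X_j}{Y_1,\dots,Y_j}B'\bi{X_{j+1},\dots,X_r}{Y_{j+1},\dots,Y_r}.
\]
We regard the coefficients of $B$ as a linear map $z^{k_1}_{d_1}\cdots z^{k_r}_{d_r}\mapsto b\bi{k_1,\dots,k_r}{d_1,\dots,d_r}$ on words in letters $z^k_d$. The \emph{stuffle product} of words has the empty word as its unit and satisfies
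\[
av\ast bw=a(v\ast bw)+b(av\ast w)+(a\diamond b)(v\ast w),\qquad z^{k}_{d}\diamond z^{k'}_{d'}=z^{k+k'}_{d+d'},
\]
for letters $a,b$ and words $v,w$. Omitting the last summand gives the \emph{shuffle product}. For either product, deconcatenation makes the span of all words a commutative Hopf algebra, and in the shuffle case the antipode is $a_1\cdots a_r\mapsto(-1)^ra_r\cdots a_1$ (\cite[Section 3]{H}).

\begin{definition}\label{def:symmetries}
A bimould $B$ is \emph{symmetril} (resp.\ \emph{symmetral}) if its coefficient map is a unital algebra homomorphism for the stuffle (resp.\ shuffle) product. It is \emph{swap invariant} if for all $r\ge1$
\[
B\bi{X_1,\dots,X_r}{Y_1,\dots,Y_r}=B\bi{Y_1+\dots+Y_r,\ \dots,\ Y_1+Y_2,\ Y_1}{X_r,\ X_{r-1}-X_r,\ \dots,\ X_1-X_2}.
\]
\end{definition}

In terms of generating series, symmetrality says that the product of the values of $B$ on two lists of columns $\bi XY$ is the sum of its values on all interleavings of these lists. For symmetrility one also allows columns from different lists to merge in pairs, by the rule
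\begin{equation}\label{eq:merge}
\bi XY\diamond\bi{X'}{Y'}=\frac1{X-X'}\left[\bi X{Y+Y'}-\bi{X'}{Y+Y'}\right].
\end{equation}
In particular, a symmetril mould $F$ satisfies
\begin{equation}\label{eq:stuffleone}
\begin{split}
F(X_0)F(X_1,\dots,X_r)={}&\sum_{j=0}^rF(X_1,\dots,X_j,X_0,X_{j+1},\dots,X_r)\\
&+\sum_{j=1}^r\frac{F(X_1,\dots,X_{j-1},X_0,X_{j+1},\dots,X_r)-F(X_1,\dots,X_r)}{X_0-X_j}.
\end{split}
\end{equation}

\begin{lemma}\phantomsection\label{lem:basic}
\begin{enumerate}[(i)]
\item The symmetril bimoulds form a group under $\times$.
\item If a bimould is symmetril, it remains so when its depth $r$ part is multiplied by $e^{m(Y_1+\dots+Y_r)}$ for every $r$, where $m\in\Q$.
\item If $F$ is a symmetril mould, then so are
\begin{align*}
F_T(X_1,\dots,X_r)&=F(X_1-T,\dots,X_r-T),\\
\overline F(X_1,\dots,X_r)&=(-1)^rF(-X_r,\dots,-X_1),
\end{align*}
the first with values in $R\llbracket T\rrbracket$.
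\item If $F$ is a symmetral mould, then the bimould $F(Y_1,\dots,Y_r)$ is symmetril, and its inverse is $(-1)^rF(Y_r,\dots,Y_1)$.
\item Let $M_T$ be the $\Q(\!(T)\!)$-valued mould which is $1$ in depth $0$, is $\frac1{T-X}=\sum_{k\ge1}T^{-k}X^{k-1}$ in depth $1$, and is $0$ in higher depths. Then $M_T$ is symmetril.
\end{enumerate}
\end{lemma}

\begin{proof}
The product $\times$ is the convolution of coefficient maps, and the characters of a Hopf algebra form a group. This gives (i). The rule \eqref{eq:merge} preserves the sum of the $Y_i$ and commutes with a common translation of the $X_i$, which gives (ii) and the claim for $F_T$. Passing to $\overline F$ reverses each word and multiplies it by $(-1)^{\text{weight}}$, and both operations respect $\ast$. In (iv) all merged terms vanish, since the bimould does not depend on the $X_i$, and the inverse is given by the shuffle antipode. For (v), a stuffle product of two non-empty words contains a word of depth one only if both factors are letters, and then the claim is $T^{-k}T^{-k'}=T^{-k-k'}$.
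\end{proof}

\begin{definition}\label{def:eds}
Given rational numbers $\beta(k_1,\dots,k_r)$ for all $k_i\ge1$, let $Z$ be the mould with these coefficients and depth $0$ part $1$. Put
\begin{align*}
\Gamma(y)&=\sum_{i\ge0}\gamma_iy^i=\exp\Big(\sum_{n\ge2}\frac{(-1)^n}n\beta(n)y^n\Big),\\
Z_\gamma(X_1,\dots,X_r)&=\sum_{i=0}^r\gamma_i\,Z(X_1+\dots+X_{r-i},\dots,X_1+X_2,X_1).
\end{align*}
Then $\beta$ \emph{solves the extended double shuffle equations} if $Z$ is symmetril and $Z_\gamma$ is symmetral.
\end{definition}

From now on $\beta$ is a fixed solution with \eqref{eq:depthone}. The generating series of the Bernoulli numbers gives
\begin{equation}\label{eq:bernoulli}
Z(X)-Z(-X)=\frac1X-\frac1{e^X-1}-\frac12,\qquad \Gamma(y)\Gamma(-y)=\frac y{e^{y/2}-e^{-y/2}}.
\end{equation}
For the second identity, note that both sides have constant term $1$ and logarithmic derivative $Z(y)-Z(-y)$.

\section{From bimoulds to words and the series \texorpdfstring{$\Phi$}{Phi}}

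Let $\V$ be the algebra of formal power series over $R$ in three letters $x,u,y$, subject only to $xu=ux$. Its elements are the formal linear combinations of the words
\[
x^{a_0}u^{b_0}\,y\,x^{a_1}u^{b_1}\,y\cdots y\,x^{a_r}u^{b_r}.
\]
Reading this word as the monomial $\prod_{i=0}^rx_i^{a_i}u_i^{b_i}$, we view $F\in\V$ as a family of commutative power series, one for each depth $r\ge0$. The product then takes the form
\begin{equation}\label{eq:product}
(FF')\bi{x_0,\dots,x_r}{u_0,\dots,u_r}=\sum_{j=0}^rF\bi{x_0,\dots,x_j}{u_0,\dots,u_j}F'\bi{x_j,\dots,x_r}{u_j,\dots,u_r}.
\end{equation}
We identify bimoulds with those elements of $\V$ whose depth $r$ part depends only on
\[
X_i=x_{i-1},\qquad Y_i=u_i-u_{i-1}\qquad(1\le i\le r).
\]
On these elements the product \eqref{eq:product} is $\times$. A series $\sum_ra_ry^r$ is the mould with the constant value $a_r$ in depth $r$. If $B$ is a bimould, then $e^{-mu}Be^{mu}$ is the bimould described in Lemma \ref{lem:basic} (ii).

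Let $\tau$ be the anti-automorphism of $\V$ which exchanges $x$ and $u$ and fixes $y$, and let $S$ be the anti-automorphism which negates all three letters. These are commuting involutions, and
\[
\tau(F)\bi{x_0,\dots,x_r}{u_0,\dots,u_r}=F\bi{u_r,\dots,u_0}{x_r,\dots,x_0},\qquad
S(F)\bi{x_0,\dots,x_r}{u_0,\dots,u_r}=(-1)^rF\bi{-x_r,\dots,-x_0}{-u_r,\dots,-u_0}.
\]

\begin{definition}
For $F\in\V$ let $\pi(F)$ be the bimould
\[
\pi(F)\bi{X_1,\dots,X_r}{Y_1,\dots,Y_r}=F\bi{X_1,\ \dots,\ X_r,\ 0}{0,\ Y_1,\ Y_1+Y_2,\ \dots,\ Y_1+\dots+Y_r}.
\]
Further, define $\Phi,P\in\V$ by
\[
\Phi\bi{x_0,\dots,x_r}{u_0,\dots,u_r}=Z(x_0-x_r,\dots,x_{r-1}-x_r),\qquad P=\tau(\Phi)\Gamma(y).
\]
Both are invertible, since their depth $0$ part is $1$.
\end{definition}

\begin{lemma}\label{lem:pi}
If $\tau(F)=F$, then $\pi(F)$ is swap invariant. Moreover, $\pi(e^{mu}F)=\pi(F)$ for all $F\in\V$, and $\pi(B\Phi)=B\times Z$ for every bimould $B$.
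\end{lemma}

\begin{proof}
We have
\[
\pi(\tau(F))\bi{X_1,\dots,X_r}{Y_1,\dots,Y_r}=F\bi{Y_1+\dots+Y_r,\dots,Y_1,0}{0,X_r,\dots,X_1}
=\pi(F)\bi{Y_1+\dots+Y_r,\dots,Y_1}{X_r,X_{r-1}-X_r,\dots,X_1-X_2},
\]
which proves the first claim. The other two follow by putting $u_0=0$ and $x_r=0$ in \eqref{eq:product}.
\end{proof}

The constant mould $e^{-y/2}$ is symmetral by the binomial theorem. By Lemma \ref{lem:basic} it is therefore symmetril, and so is $\Zt=\Zb\times e^{-y/2}$. For $1\le j\le r$ we set
\[
\rho_j(X_1,\dots,X_r)=Z(X_1-X_j,\dots,X_{j-1}-X_j)\,\Zt(X_{j+1}-X_j,\dots,X_r-X_j).
\]
The next lemma contains what we need from the symmetrality of $Z_\gamma$.

\begin{lemma}\phantomsection\label{lem:Phi}
\begin{enumerate}[(i)]
\item The element $P$ is the symmetril bimould $Z_\gamma(Y_1,\dots,Y_r)$, and $P^{-1}=S(P)$. Setting all $Y_i=0$ in $P$ gives $1$.
\item For $f\in R\llbracket X\rrbracket$, the element $\Phi f(x)\Phi^{-1}(1-e^{-y})$ is the mould with depth $r$ part $\sum_{j=1}^rf(X_j)\rho_j(X_1,\dots,X_r)$. In particular, for $r\ge1$,
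\begin{equation}\label{eq:sumrho}
\sum_{j=1}^r\rho_j(X_1,\dots,X_r)=c_r:=\frac{(-1)^{r-1}}{r!}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In depth $r$, the element $\tau(\Phi)$ equals $Z(u_r-u_0,\dots,u_1-u_0)=Z(Y_1+\dots+Y_r,\dots,Y_1)$. Hence $P$ is the bimould $Z_\gamma(Y_1,\dots,Y_r)$, and $S(P)$ is the bimould $(-1)^rZ_\gamma(Y_r,\dots,Y_1)$. Now apply Lemma \ref{lem:basic} (iv). Symmetrality also gives $r!\,Z_\gamma(0,\dots,0)=Z_\gamma(0)^r=\beta(1)^r=0$ for $r\ge1$.

(ii) Applying $\tau$ to $S(P)P=1$ yields $\Gamma(y)\Phi\,S(\Phi)\Gamma(-y)=1$. By \eqref{eq:bernoulli} this means that
\begin{equation}\label{eq:inverse}
\Phi^{-1}(1-e^{-y})=S(\Phi)\,e^{-y/2}\,y.
\end{equation}
The depth $r$ part of $S(\Phi)$ is $\Zb(x_1-x_0,\dots,x_r-x_0)$. So \eqref{eq:inverse} vanishes in depth $0$ and equals $\Zt(x_1-x_0,\dots,x_{r-1}-x_0)$ in depth $r\ge1$. Multiplying on the left by $\Phi f(x)$ and using \eqref{eq:product} gives the formula. The case $f=1$ is \eqref{eq:sumrho}.
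\end{proof}

\section{Combinatorial multiple Eisenstein series}

\subsection{The bimoulds \texorpdfstring{$\Lambda_t$, $\LL_m$ and $\gbg$}{Lambda, L and G}}

We start from the series
\[
L_t(X)=\frac{te^X}{1-te^X}=\sum_{n\ge1}t^ne^{nX}=\sum_{k\ge1}f_k(t)X^{k-1},\qquad f_k(t)=\sum_{n\ge1}\frac{n^{k-1}t^n}{(k-1)!},
\]
whose coefficients $f_k(t)$ lie in $\Q[t,(1-t)^{-1}]$.

\begin{definition}\label{def:G}
Put $\Lambda_t=1+\Phi L_t(x)\Phi^{-1}(1-e^{-y})$. By Lemma \ref{lem:Phi} (ii), this is the mould given in depth $r\ge1$ by
\begin{equation}\label{eq:lambda}
\Lambda_t(X_1,\dots,X_r)=\sum_{j=1}^rL_t(X_j)\,\rho_j(X_1,\dots,X_r).
\end{equation}
Define the bimoulds
\[
\bb=P\times Z,\qquad \LL_m=e^{-mu}\,P\Lambda_{q^m}P^{-1}\,e^{mu}\quad(m\ge1),\qquad \gbg=\cdots\times\LL_3\times\LL_2\times\LL_1\times\bb.
\]
The product converges $q$-adically because $\LL_m\equiv1\bmod q^m$. The coefficients of $\gbg$ are denoted by $G\bi{k_1,\dots,k_r}{d_1,\dots,d_r}\in\Q\llbracket q\rrbracket$, and by $G(k_1,\dots,k_r)$ if all $d_i$ are $0$.
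\end{definition}

\begin{theorem}\label{thm:main}
The bimould $\gbg$ is symmetril and swap invariant, and its coefficients $G(k)$ are the Eisenstein series \eqref{eq:eisenstein}.
\end{theorem}

\begin{proof}
We show in Proposition \ref{prop:lambda} that $\Lambda_t$ is symmetril. So are $Z$ and $P$, and hence, by Lemma \ref{lem:basic} (i) and (ii), so is every partial product $\LL_M\times\dots\times\LL_1\times\bb$. Each stuffle relation involves finitely many coefficients and therefore passes to the $q$-adic limit. Swap invariance is Proposition \ref{prop:swap}. Finally, the depth one part of a product is the sum of the depth one parts of its factors, so
\[
\gbg\bi XY=Z(X)+Z(Y)+\sum_{m,n\ge1}q^{mn}e^{nX+mY}.
\]
At $Y=0$ this is the generating series of \eqref{eq:eisenstein}.
\end{proof}

We postpone the two propositions and first look at the series $G(k_1,\dots,k_r)$. By Lemma \ref{lem:Phi} (i), their mould is
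\begin{equation}\label{eq:Yzero}
\gbg\big|_{Y_i=0}=\cdots\times\Lambda_{q^2}\times\Lambda_q\times Z.
\end{equation}
They can thus be expressed through the multiple divisor sums of \cite{BK},
\[
g(l_1,\dots,l_j)=\sum_{m_1>\dots>m_j>0}f_{l_1}(q^{m_1})\cdots f_{l_j}(q^{m_j}),\qquad g(\emptyset)=1.
\]

\begin{example}
In depth two we have $\rho_1=Z(X_2-X_1)-\frac12$ and $\rho_2=Z(X_1-X_2)$. Taking the coefficient of $X_1^2X_2$ in \eqref{eq:Yzero} gives $G(3,2)=\beta(3,2)+2\beta(2)g(3)+g(3,2)$, in agreement with \cite[Example 6.6]{BB1}.
\end{example}

Write $z_k=z^k_0$ and extend $G$ and $\zeta$ linearly to words. A word $w=z_{k_1}\cdots z_{k_r}$ of weight $k$ has a unique expression $w=\sum_iw_i\ast z_1^{\ast i}$, where $w_i$ is a linear combination of words of weight $k-i$ not starting with $z_1$ (\cite[Proposition 1]{IKZ}). By definition, $\zeta^\ast(w)=\zeta(w_0)$ and, as in \cite{BB1},
\begin{equation}\label{eq:reglimit}
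{\lim_{q\to1}}^\ast(1-q)^kG(w)=\lim_{q\to1}(1-q)^kG(w_0),
\end{equation}
where $q$ tends to $1$ from below.

\begin{proposition}\label{prop:limits}
The limit formulas \eqref{eq:limits} hold for all $k_1,\dots,k_r\ge1$.
\end{proposition}

\begin{proof}
The first formula follows from \eqref{eq:Yzero}, since $\Lambda_0=1$. For the second we may assume $k_1\ge2$ by \eqref{eq:reglimit}. Let $k=k_1+\dots+k_r$. The depth one coefficients of $\Lambda_t$ are the $f_l(t)$. By \eqref{eq:lambda}, a coefficient of depth at least two is a rational linear combination of $f_l(t)$ with $l$ smaller than its weight. Expanding \eqref{eq:Yzero}, we see that $G(k_1,\dots,k_r)-g(k_1,\dots,k_r)$ is a finite rational linear combination of series $g(l_1,\dots,l_j)$ with $j\ge0$ and $l_1+\dots+l_j<k$.

From $lf_{l+1}=tf_l'$ we get $f_l(t)=tQ_l(t)/(1-t)^l$ for a polynomial $Q_l$ with $Q_l(1)=1$. So $\phi_l(s)=s^lf_l(e^{-s})$ tends to $1$ as $s\to0$ and is bounded by a constant times $e^{-s/2}$ for $s>0$. For $q=e^{-h}$ we have
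\[
h^{l_1+\dots+l_j}g(l_1,\dots,l_j)=\sum_{m_1>\dots>m_j>0}\frac{\phi_{l_1}(m_1h)\cdots\phi_{l_j}(m_jh)}{m_1^{l_1}\cdots m_j^{l_j}}.
\]
If $l_1\ge2$, this tends to $\zeta(l_1,\dots,l_j)$ as $h\to0$, by dominated convergence. For any index it is at most a constant times $(\sum_{m\ge1}e^{-mh/2}/m)^j=O(|\log h|^j)$. The terms of weight less than $k$ therefore tend to $0$ after multiplication by $h^k$, and $h\sim1-q$ gives the claim.
\end{proof}

\subsection{Symmetrility of \texorpdfstring{$\Lambda_t$}{Lambda}}

\begin{proposition}\label{prop:lambda}
The mould $\Lambda_t$, with values in $\Q[t,(1-t)^{-1}]$, is symmetril.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}, the formal multitangent mould
\begin{equation}\label{eq:trifactor}
\Psi_T=Z_T\times M_T\times\Zt_T
\end{equation}
with values in $\Q(\!(T)\!)$ is symmetril. We claim that for $r\ge1$
\begin{equation}\label{eq:reduction}
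\Psi_T(X_1,\dots,X_r)=\sum_{j=1}^r\frac{\rho_j(X_1,\dots,X_r)}{e^{T-X_j}-1}.
\end{equation}
By \eqref{eq:lambda}, this says that $\Psi_T$ is the image of $\Lambda_t$ under the ring homomorphism $\Q[t,(1-t)^{-1}]\to\Q(\!(T)\!)$ with $t\mapsto e^{-T}$. This homomorphism is injective, so the claim implies the proposition.

Expanding \eqref{eq:trifactor} gives
\[
\Psi_T(X_1,\dots,X_r)=(Z_T\times\Zt_T)(X_1,\dots,X_r)+\sum_{j=1}^r\frac{Z_T(X_1,\dots,X_{j-1})\,\Zt_T(X_{j+1},\dots,X_r)}{T-X_j}.
\]
The first term and the numerators are power series in $T,X_1,\dots,X_r$. We may therefore compute in the field of fractions of $\Q\llbracket T,X_0,\dots,X_r\rrbracket$, where the residue at a simple pole $T=X_j$ is obtained by multiplying by $T-X_j$ and setting $T=X_j$. The poles of $\Psi_T(X_1,\dots,X_r)$ are simple and lie at $T=X_1,\dots,X_r$. The residues are $\rho_1,\dots,\rho_r$, and by \eqref{eq:sumrho} their sum is the constant $c_r$. In depth one, \eqref{eq:bernoulli} gives
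\[
\Psi_T(X_0)=Z(X_0-T)-Z(T-X_0)-\frac12+\frac1{T-X_0}=\frac1{e^{T-X_0}-1}.
\]

Now take $F=\Psi_T$ in the stuffle formula \eqref{eq:stuffleone}, and add up the residues at $T=X_0,\dots,X_r$ on both sides. On the right, each of the $r+1$ terms of the first sum contributes $c_{r+1}$, and each term of the second contributes $(c_r-c_r)/(X_0-X_j)=0$. Hence
\[
\Psi_{X_0}(X_1,\dots,X_r)+\sum_{j=1}^r\frac{\rho_j}{e^{X_j-X_0}-1}=(r+1)c_{r+1}=-c_r=-\sum_{j=1}^r\rho_j .
\]
Since $-1-\frac1{e^{a}-1}=\frac1{e^{-a}-1}$, this is \eqref{eq:reduction} with $X_0$ in place of $T$.
\end{proof}

\subsection{Swap invariance}

Define two elements of $\V$ by
\[
A=P\Phi=\tau(\Phi)\,\Gamma(y)\,\Phi,\qquad C=\Phi^{-1}(1-e^{-y})P^{-1}=\Phi^{-1}\,\frac{1-e^{-y}}{\Gamma(y)}\,\tau(\Phi)^{-1}.
\]
Both are fixed by $\tau$, because $\tau$ is an involution which reverses products and fixes $y$.

\begin{proposition}\label{prop:swap}
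The series $W$ in \eqref{eq:W} satisfies $\pi(W)=\gbg$ and $\tau(W)=W$. In particular, $\gbg$ is swap invariant.
\end{proposition}

\begin{proof}
By Definition \ref{def:G} we have
\begin{equation}\label{eq:LAC}
\LL_m=1+\sum_{n\ge1}q^{mn}\,e^{-mu}Ae^{nx}Ce^{mu},
\end{equation}
and by Lemma \ref{lem:pi} we have $\gbg=\pi(\cdots\LL_2\LL_1P\Phi)=\pi(\cdots\LL_2\LL_1A)$. Multiply out this product. Its terms are indexed by $j\ge0$, $m_1>\dots>m_j>0$ and $n_1,\dots,n_j\ge1$. With $m_{j+1}=0$ and $l_i=m_i-m_{i+1}\ge1$, they are
\[
q^{m_1n_1+\dots+m_jn_j}\,e^{-m_1u}\bigl(Ae^{n_1x}Ce^{l_1u}\bigr)\cdots\bigl(Ae^{n_jx}Ce^{l_ju}\bigr)A.
\]
The factor $e^{-m_1u}$ disappears under $\pi$, and $\sum_am_an_a=\sum_{a\le b}n_al_b$. This proves $\pi(W)=\gbg$.

Since $\tau$ fixes $A$ and $C$ and exchanges $x$ and $u$, it maps the word of $W$ indexed by $(n_1,l_1,\dots,n_j,l_j)$ to the word indexed by the reversed sequence $(l_j,n_j,\dots,l_1,n_1)$. Reversal does not change $\sum_{a\le b}n_al_b$. Hence $\tau(W)=W$, and Lemma \ref{lem:pi} applies.
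\end{proof}

This completes the proof of the theorem in the introduction.

\begin{remark}
The terms of $W$ correspond to partitions, the part $m_i$ occurring $n_i$ times. Each word traces the boundary of the Young diagram. The steps in the two directions contribute $e^x$ and $e^u$, each removable box contributes $C$, and each addable box contributes $A$. The involution $\tau$ transposes the diagram. For $A=1$ and $C=y$ one recovers the partition relation of \cite[Theorem 2.3]{B1}.
\end{remark}

\subsection{Comparison with the original construction}\label{sec:comparison}

Our $\bb$ is the bimould $\bb$ of \cite{BB1}. Multiplying out $\cdots\times\LL_2\times\LL_1$ gives the sum by which $\mathfrak g^\ast$ is defined in \cite[Definition 6.3]{BB1}, and $\gbg=\mathfrak g^\ast\times\bb$ in both papers. It remains to compare the $\LL_m$. By \eqref{eq:lambda}, our $\LL_m$ is given in depth $r\ge1$ by
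\[
\sum_{j=1}^r\bb\bi{X_1-X_j,\dots,X_{j-1}-X_j}{Y_1,\dots,Y_{j-1}}\,e^{m(Y_1+\dots+Y_r)}L_{q^m}(X_j)\,D\bi{X_{j+1}-X_j,\dots,X_r-X_j}{Y_{j+1},\dots,Y_r},
\]
where $D=\Zb\times e^{-y/2}\times P^{-1}$. This is the formula of \cite[Definition 6.1]{BB1}, except that there $\Zb$ is replaced by $Z(X_r,\dots,X_1)$ and $P^{-1}$ by $Z_\gamma(-Y_r,\dots,-Y_1)$. These replacements multiply the coefficients of weight $k$ by $(-1)^k$. So if $\beta$ vanishes in odd weight, the two constructions give the same bimould, and Theorem \ref{thm:main} is \cite[Theorem 6.5]{BB1}.

\begin{remark}
If $\beta$ does not vanish in odd weight, the signs cannot be omitted. Let $N\ge3$ be the least odd weight in which $\beta$ is non-zero, and let a subscript $N$ denote the part of total degree $N$ in $\V$. Suppose that the bimould $\gbg'$ formed without the signs is symmetril. Then $\gbg\times\bb^{-1}$ and $\gbg'\times\bb^{-1}$ are symmetril and congruent to $1$ modulo $q$. Their coefficients of $q^1$ are therefore \emph{alternil}, that is, they vanish on stuffle products of non-empty words. By \eqref{eq:LAC} and $C=S(\Phi)\,y\,e^{-y/2}S(P)$, the lowest weight part of the difference of these coefficients is
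\[
E=2\,S(\Phi)_N\,y+2\,y\,p,\qquad p=S(P)_N,
\]
so $E$ is alternil as well.

The bimould $p$ is non-zero, and it is alternil because the symmetril bimould $S(P)$ vanishes in odd weights below $N$. Choose a word $w$ with $p(w)\ne0$. By Lemma \ref{lem:Phi} (i), $w$ contains a letter $z^k_d$ with $d>0$, so the mould $S(\Phi)_N\,y$ vanishes on $z_1\ast w$. The words of $z_1\ast w$ which start with $z_1$ are $z_1w$ and, if $w=z_1w'$, those of $z_1(z_1\ast w')$. Since $p(z_1\ast w')=0$, we get $E(z_1\ast w)=2p(w)\ne0$, a contradiction.
\end{remark}

\end{document}
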